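\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\av}{\operatorname{av}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The Dyson series on generic tori]{The Dyson series on generic tori for large kinetic times: a proof without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collot and Germain showed that the cubic Schr\"odinger equation with Gaussian data on a generic flat torus is approximated by its Dyson series on long time intervals, almost up to the kinetic time. We give a short proof of this theorem which uses no Feynman diagrams, no Strichartz estimates and no decomposition into major and minor arcs. The proof is an induction on the operator norm of the derivative of each iterate with respect to the Gaussian data. The lattice point estimates that it requires all follow from one moment bound.
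\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The equation and its kinetic time}

Let $d\geq 3$, let $H$ be a real symmetric $d\times d$ matrix, and let $-\Delta_H$ be the Fourier multiplier with symbol $|k|_H^2=Hk\cdot k$. This paper is about the equation
\begin{equation}\tag{NLS}\label{NLS}
i\partial_t u-\Delta_H u=\lambda^2|u|^2u,\qquad x\in\T^d=\R^d/(2\pi\Z)^d,
\end{equation}
with the random initial condition
\begin{equation}\label{data}
u_0(x)=\Big(\frac{\ep}{2\pi}\Big)^{d/2}\sum_{k\in\Z^d}A(\ep k)\,G_k\,e^{ik\cdot x}.
\end{equation}
Here $A\in C_0^\infty(\R^d)$ is fixed and the $G_k$ are independent standard complex Gaussians. Wave turbulence theory predicts that, for small $\ep$ and weak nonlinearity, the spectrum of $u$ follows a kinetic equation on the time scale
$$
T_{kin}=\ep^{-2}\lambda^{-4}.
$$
The main obstacle to a justification is the control of the perturbative expansion of $u$ up to times close to $T_{kin}$. If $T_{kin}\gg1$, this control depends on the arithmetic of $H$. Collot and Germain \cite[Theorem 1.1]{CG} obtained it for generic $H$, and our purpose is to give a simpler proof of their result.

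\subsection{Background}

\subsubsection{Rigorous results on the kinetic limit}
After the work of Buckmaster, Germain, Hani and Shatah \cite{BGHS}, the kinetic time was approached within an arbitrarily small power of $\ep$ in \cite{CG0,DH1} for $T_{kin}\sim1$, and in \cite{CG} for $T_{kin}\gg1$. Deng and Hani \cite{DH2,DH3} then reached a fixed multiple of $T_{kin}$, for scalings which correspond to $T_{kin}\lesssim1$ in our units. All these works expand the iterates into trees and estimate the pairings of their leaves. For the regime considered here, the only earlier proof we know is that of \cite{CG}, which relies on the graph analysis of \cite{CG0}.

\subsubsection{Random matrices in dispersive equations}
Deng, Nahmod and Yue \cite{DNY} bound random multilinear operators by the operator norms of the flattenings of a deterministic tensor, and bound these norms by counting lattice points. Kaneshiro \cite{K} derived their abstract estimate by iterating the noncommutative Khintchine inequality, a device which goes back to Haagerup and Pisier \cite{HP}. Lemmas \ref{lem:chaos} and \ref{lem:noise} below follow this method.

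The Khintchine inequality was also used to avoid diagrams by Black, Drogin and Hern\'andez \cite{BDH}, for the linear equation with a random potential. Alama Bronsard, Hern\'andez and Staffilani \cite{AHS} adapted their approach to the Benjamin--Ono equation, where an explicit formula reduces the problem to a linear one.

\subsubsection{Poincar\'e inequalities in place of diagrams}
For parabolic stochastic equations, Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} replaced diagrams by an induction in which expectations are treated directly and fluctuations are bounded through Malliavin derivatives. We borrow this general idea, and apply it to the operator norm of the linearized equation.

\subsection{The Dyson series}

Write $\av f=(2\pi)^{-d}\int_{\T^d}f$ and $f=\sum_kf_ke^{ik\cdot x}$. The Wick ordered nonlinearity is
$$
P(f,g,h)=f\overline gh-\av(f\overline g)\,h-f\av(\overline gh).
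$$
It is symmetric in $f$ and $h$, and its Fourier coefficients are
\begin{equation}\label{P}
P(f,g,h)_k=\sum_{k_1-k_2+k_3=k}\big(1-\mathbf 1_{k_1=k_2}-\mathbf 1_{k_2=k_3}\big)\,f_{k_1}\overline{g_{k_2}}h_{k_3}.
\end{equation}
Set $\omega(t)=2t\av|u_0|^2$ and $u=e^{-i\lambda^2\omega}v$. By conservation of mass, \eqref{NLS} becomes $i\partial_tv-\Delta_Hv=\lambda^2P(v,v,v)$. The terms of the Dyson series are $u^0=e^{-it\Delta_H}u_0$ and, for $n\geq1$, the solutions of\footnote{The signs in the phase and in the propagator are those imposed by \eqref{NLS}. The proof does not depend on the sign of the dispersion or of the nonlinearity.}
$$
i\partial_tu^n-\Delta_Hu^n=\lambda^2\sum_{i+j+l=n-1}P(u^i,u^j,u^l),\qquad u^n(0)=0.
$$

\subsection{The result for generic $H$}

\begin{theorem}\label{th:main}
Let $d\geq3$. Lebesgue almost every symmetric matrix $H$ has the following property. Given $\kappa,\beta,\mu>0$, $s\geq0$ and $N\in\mathbb N$, there is $\ep^*>0$ such that, if $0<\ep<\ep^*$ and
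\begin{equation}\label{range}
1\leq T\leq\min\big(\ep^\beta T_{kin},\ \ep^{2-d}\big),
\end{equation}
then both statements below hold outside an event of probability at most $\ep^\mu$.
\begin{itemize}
\item For $0\leq n\leq N$ and every $m\geq0$,
\begin{equation}\label{main1}
\|u^n\|_{C([0,T],H^m)}\lesssim\ep^{-m-\kappa}\Big(\frac T{T_{kin}}\Big)^{n/2}.
\end{equation}
\item The problem \eqref{NLS}, \eqref{data} has a unique smooth solution on $[0,T]$, and
\begin{equation}\label{main2}
\Big\|u-e^{-i\lambda^2\omega}\sum_{n=0}^Nu^n\Big\|_{C([0,T],H^s)}\lesssim\ep^{-s-\kappa}\Big(\frac T{T_{kin}}\Big)^{(N+1)/2}.
\end{equation}
\end{itemize}
Neither $\ep^*$ nor the implicit constants depend on $\lambda$ or $T$.
\end{theorem}

\begin{remark}[The range of times]
In \cite{CG} one assumes $T_{kin}\geq\ep^{-\nu}$, with $\nu$ small, and takes $T=\ep^\beta\min(T_{kin},\ep^{2-d})$. This time satisfies \eqref{range} whenever it is at least $1$, and in particular for all $0<\beta\leq\nu$.

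The statement in \cite{CG} puts no upper bound on $\beta$, but its proof assumes $T\geq1$, see \cite[Proposition 3.1]{CG}. If $\beta$ is so large that $T<1$, that proof gives \eqref{main1} and \eqref{main2} with $1/T_{kin}$ in place of $T/T_{kin}$. So does Theorem \ref{th:main}, applied with $T=1$ and $\beta=\nu$. We do not prove the bounds with $T/T_{kin}$ for $T<1$. At such times they can fail for individual diagrams \cite[Proposition 1.4]{CG}, so that cancellations of the kind found in \cite{DH3} are needed.

Theorem \ref{th:main} thus covers the whole range established in \cite{CG}. It also allows $T=\ep^{2-d}$, any $\mu$, and matrices $H$ of any size and signature.
\end{remark}

The proof rests on the following loop. The derivative of $u^n$ with respect to $G=(G_k)$ solves a linear equation, so its operator norm is controlled by the norms of the linearized operators $w\mapsto P(u^i,u^j,w)$ and $w\mapsto P(u^i,w,u^j)$ with $i,j<n$. Conversely, if the derivatives of $u^i$ and $u^j$ are bounded, then the fluctuations of these operators are no larger than they would be if $u^i$ and $u^j$ were independent white noises. Their expectations are negligible by symmetry. Hence one random matrix, the same at every order, controls the whole series.

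Section \ref{sec:gauss} contains the comparison with white noise, Section \ref{sec:proof} the proof of the theorem, and Section \ref{sec:NT} the counting estimates. From \cite{CG0,CG} we keep the plan of solving for a very small remainder in a Bourgain space. From \cite{CG} we also keep the form of the counting estimates, and the idea of sorting the lattice points of a slab by their linear span. No result of these papers is used. Apart from textbook analysis we quote four classical facts, each stated where it is needed: the Maurey--Pisier inequality, the noncommutative Khintchine inequality, Blichfeldt's bound and Minkowski's second theorem.

\subsection{Notations}

Implicit constants may depend on $d$, $A$, $H$ and on fixed parameters such as $\kappa,\beta,\mu,s,m,N$, but never on $\ep,\lambda,T$. We write $\la x\ra=(1+|x|^2)^{1/2}$. For a random element $Z$ of a normed space, $\|Z\|_p=(\E\|Z\|^p)^{1/p}$. Linear maps carry the operator norm. Linearity, polynomials and derivatives are understood over $\R$, and $dF$ is the derivative of $F$ with respect to $G$. A standard Gaussian vector in a finite dimensional complex Hilbert space has independent standard complex Gaussian coordinates in an orthonormal basis.

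\section{Gaussian analysis}\label{sec:gauss}

In this section all spaces are finite dimensional, no constant depends on their dimensions, and $G,G'$ are independent standard Gaussian vectors in the same space.

\subsection{Comparison with white noise}

Let $F$ be a polynomial map, $\nu$ a seminorm on its target, and $1\leq p<\infty$. The Maurey--Pisier inequality \cite[Theorem 2.2]{P1} states that
\begin{equation}\label{MP}
\big\|\nu\big(F(G)-\E F(G)\big)\big\|_p\leq\frac\pi2\,\big\|\nu\big(dF(G)G'\big)\big\|_p.
\end{equation}
To prove it, one writes $F(G)-F(G')$ as an integral along the arc $G_\theta=G\sin\theta+G'\cos\theta$, and notes that $(G_\theta,\partial_\theta G_\theta)$ has the law of $(G,G')$.

\begin{lemma}\label{lem:compare}
Let $F_1,F_2$ be polynomials in $G$, of mean zero, with values in a Hilbert space $V$. Let $W_1,W_2$ be independent standard Gaussian vectors in $V$. For every bilinear map $B$ from $V\times V$ to a normed space, and $1\leq p<\infty$,
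$$
\|B(F_1,F_2)-\E B(F_1,F_2)\|_p\leq\frac{\pi^2}2\,\|dF_1\|_{2p}\,\|dF_2\|_{2p}\,\|B(W_1,W_2)\|_{2p}.
$$
\end{lemma}

\begin{proof}
Let $J$ be a deterministic linear map into $V$, and $\nu$ a seminorm on $V$. If $\|J\|\leq1$, then $W_1$ has the law of the sum of $JG'$ and an independent copy of $(1-JJ^*)^{1/2}W_1$. Jensen's inequality and homogeneity therefore give, for every $J$,
\begin{equation}\label{contraction}
\|\nu(JG')\|_p\leq\|J\|\,\|\nu(W_1)\|_p.
\end{equation}

By \eqref{MP}, the quantity to be estimated is at most
$$
\frac\pi2\,\|B(dF_1G',F_2)\|_p+\frac\pi2\,\|B(F_1,dF_2G')\|_p.
$$
By symmetry it is enough to treat the first term. Introduce the seminorm $\nu(y)=\|B(W_1,y)\|_p$. Applying \eqref{contraction} conditionally on $G$, and then H\"older's inequality, we find
$$
\|B(dF_1G',F_2)\|_p\leq\big\|\,\|dF_1\|\,\nu(F_2)\big\|_p\leq\|dF_1\|_{2p}\,\|\nu(F_2)\|_{2p}.
$$
Since $\E F_2=0$, a second use of \eqref{MP} and \eqref{contraction} gives
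\[
\|\nu(F_2)\|_{2p}\leq\frac\pi2\,\|dF_2\|_{2p}\,\|\nu(W_2)\|_{2p}\leq\frac\pi2\,\|dF_2\|_{2p}\,\|B(W_1,W_2)\|_{2p}.\qedhere
\]
\end{proof}

\subsection{Matrices which are bilinear in white noise}

Let $\|M\|_{S^p}$ be the $\ell^p$ norm of the singular values of a matrix $M$. The noncommutative Khintchine inequality (\cite{LP}, see \cite[Section 9.8]{P2}) states that, for $2\leq p<\infty$ and a finite family of matrices $M_\alpha$,
\begin{equation}\label{NCK}
\E\Big\|\sum_\alpha G_\alpha M_\alpha\Big\|_{S^p}^p\lesssim_p\|M_{row}\|_{S^p}^p+\|M_{col}\|_{S^p}^p.
\end{equation}
Here $M_{row}$ and $M_{col}$ are the block row and the block column formed by the $M_\alpha$.

A finite array $h(x,y,\alpha,\alpha')$ can be read as a matrix in which $x$ indexes rows, $y$ indexes columns, and each of $\alpha,\alpha'$ is added either to the row index or to the column index. We call these four matrices the \emph{flattenings} of $h$.

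\begin{lemma}\label{lem:chaos}
If the four flattenings of $h$ have operator norm at most $\Lambda$, then for $2\leq p<\infty$,
$$
\Big\|\sum_{\alpha,\alpha'}G_\alpha G'_{\alpha'}\,h(\cdot,\cdot,\alpha,\alpha')\Big\|_p\lesssim_p\Lambda^{1-2/p}\,\|h\|_{\ell^2}^{2/p}.
$$
\end{lemma}

\begin{proof}
Bound the operator norm by the $S^p$ norm, and apply \eqref{NCK} first in $G$ and then in $G'$. This leaves the $S^p$ norms of the four flattenings. Each of them satisfies $\|M\|_{S^p}^p\leq\|M\|^{p-2}\|M\|_{S^2}^2\leq\Lambda^{p-2}\|h\|_{\ell^2}^2$.
\end{proof}

\section{Control of the Dyson series for generic dispersion relations}\label{sec:proof}

Fix a matrix $H$ for which the counting estimates of Theorem \ref{th:NT} hold. We first set up the expansion and state the probabilistic bounds, then deduce Theorem \ref{th:main}, and finally prove the bounds.

\subsection{Rescaling, approximate solution}

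Assume \eqref{range}, and let
$$
L=\ep^{-1},\qquad\rho=(2\pi)^{-d}\sqrt{T/T_{kin}},\qquad D=\frac{L^{d-1}}{\sqrt T},\qquad R=L^2\sqrt T.
$$
Throughout the section $L$ is large. The parameters satisfy
\begin{equation}\label{param}
\rho\leq L^{-\beta/2},\qquad L^d\leq D^2,\qquad L^2\leq R\leq L^d,\qquad L^d/D=R/L.
\end{equation}
With $v(Tt,x)=(2\pi L)^{-d/2}a(t,x)$, the problem is to solve, for $0\leq t\leq1$,
\begin{equation}\label{eqa}
i\partial_ta-T\Delta_Ha=\frac\rho D\,P(a,a,a),\qquad a(0)=\sum_kA(k/L)\,G_ke^{ik\cdot x}.
\end{equation}
Only finitely many $G_k$ appear, and $G$ now denotes the vector that they form.

\subsubsection{Bourgain spaces}
It is convenient to make time periodic as well. For $f=\sum f_{\tau,k}e^{i(\tau t+k\cdot x)}$, where $(\tau,k)\in\Z\times\Z^d$, let
$$
\|f\|_{X^b}^2=\sum_{\tau,k}\la\sigma\ra^{2b}|f_{\tau,k}|^2,\qquad\sigma=\tau-T|k|_H^2.
$$
We shall take $\frac12<b<1$. Let $\Pi_r$ be the projection on $|k|\leq r$, and $X_r=\Pi_rX^b$. Fix $\chi\in C_0^\infty(-\pi,\pi)$ equal to $1$ on $[0,1]$, and set
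$$
\mathcal IF(t)=-i\chi(t)\int_0^te^{-i(t-t')T\Delta_H}F(t')\,dt',\qquad|t|\leq\pi.
$$
Functions on $[-\pi,\pi]$ are extended periodically. The usual linear estimates hold:
\begin{equation}\label{linear}
\|f\|_{C_tL^2_x}\lesssim\|f\|_{X^b},\qquad\|\chi e^{-itT\Delta_H}g\|_{X^b}\lesssim\|g\|_{L^2},\qquad\|\mathcal IF\|_{X^b}\lesssim\|F\|_{X^{b-1}}.
\end{equation}

To check them, fix $k$ and let $\theta=T|k|_H^2$. The first is the Cauchy--Schwarz inequality. The second holds because the Fourier coefficients of $\chi(t)\phi(t)e^{i\theta t}$ are $O(\la\sigma\ra^{-2}\|\phi\|_{C^2})$. For the third, $\mathcal I$ sends $e^{i\tau t}$ to $\chi(t)(e^{i\theta t}-e^{i\tau t})/\sigma$. The modes with $|\sigma|<1$ are covered by the preceding remark, with $\phi=(1-e^{i\sigma t})/\sigma$. For the other modes, estimate the two terms separately, using that $\sum_\tau|F_{\tau,k}|/\la\sigma\ra$ is controlled by the $X^{b-1}$ norm and that multiplication by $\chi$ is bounded on $X^b$.

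\subsubsection{The iterates and the linearized operators}
Let $\mathcal T=D^{-1}\mathcal IP$, and define
\begin{gather*}
a^0=\chi e^{-itT\Delta_H}a(0),\qquad a^n=\sum_{i+j+l=n-1}\mathcal T(a^i,a^j,a^l),\\
\mathcal L^{i,j}w=2\mathcal T(a^i,a^j,w)+\mathcal T(a^i,w,a^j).
\end{gather*}
Each $a^n$ is a polynomial in $G$ with values in $X_{C_nL}$, for a constant $C_n$, and
\begin{equation}\label{scaling}
u^n(Tt)=(2\pi L)^{-d/2}\rho^na^n(t)\qquad\text{for }0\leq t\leq1.
\end{equation}

\begin{proposition}\label{pr:main}
Let $M\in\mathbb N$ and $\kappa,\mu>0$. There is $b\in(\frac12,1)$ such that, for large $L$, with probability at least $1-L^{-\mu}$, one has for all $n,i,j\leq M$
\begin{gather}
\|a^n\|_{X^b}+\|a^n\|_{L^2_tL^\infty_x}\leq L^{d/2+\kappa},\label{bdan}\\
\|\mathcal L^{i,j}\|_{X_R\to X^b}\leq L^\kappa.\label{bdL}
\end{gather}
\end{proposition}

\subsection{The remainder, proof of Theorem \ref{th:main}}

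We may assume that $\kappa<\min(1,\beta/4)$. Fix $M\geq N+12d^2/\beta$, and work on the event given by Proposition \ref{pr:main}. The bound \eqref{main1} follows from \eqref{linear}, \eqref{scaling}, \eqref{bdan} and the Fourier support of $a^n$. To prove \eqref{main2}, we solve the equation truncated at frequency $R$, and then remove the truncation.

\medskip
\noindent\textbf{Step 1.} \emph{The truncated equation.}
Let $Y$ be the space $X_R$ with the norm $\|w\|_Y=\|e^{|\nabla|/L}w\|_{X^b}$. The weight $e^{|k|/L}$ is submultiplicative, and sequences supported in $|k|\leq R$ satisfy $\|\cdot\|_{\ell^1}\lesssim R^{d/2}\|\cdot\|_{\ell^2}$. Hence \eqref{P}, \eqref{linear} and Young's inequality give the crude bound
\begin{equation}\label{crude}
\|\Pi_R\mathcal T(f,g,h)\|_Y\lesssim\|e^{|\nabla|/L}P(f,g,h)\|_{L^\infty_tL^2_x}\lesssim L^{d^2}\|f\|_Y\|g\|_Y\|h\|_Y.
\end{equation}
Let $a^{app}=\sum_{n\leq M}\rho^na^n$. We look for a solution $z=a^{app}+w$ of $z=a^0+\rho\,\Pi_R\mathcal T(z,z,z)$. In terms of $w$, this reads
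\begin{equation}\label{fixed}
w=\mathcal E+\rho\,\Pi_R\mathcal Lw+\mathcal Q(w),
\end{equation}
where $\mathcal Q$ collects the terms which are quadratic or cubic in $w$, and
$$
\mathcal E=\sum_{\substack{i,j,l\leq M\\ i+j+l\geq M}}\rho^{i+j+l+1}\,\mathcal T(a^i,a^j,a^l),\qquad\mathcal L=\sum_{i,j\leq M}\rho^{i+j}\mathcal L^{i,j}.
$$

We solve \eqref{fixed} in the ball of $Y$ of radius $r_0=\rho^{N+1}L^{-3d^2}$. By \eqref{bdan}, $\|a^n\|_Y\lesssim L^d$. Thus \eqref{crude} and the choice of $M$ give $\|\mathcal E\|_Y\lesssim\rho^{M+1}L^{2d^2}=o(r_0)$, and the Lipschitz constant of $\mathcal Q$ on the ball is $O(L^{2d^2}r_0)=o(1)$. For the linear term, decompose into the orthogonal shells $nL\leq|k|<(n+1)L$. The operator $\mathcal L$ changes the index of a shell by $O(1)$, and therefore changes the weight by a bounded factor. So \eqref{bdL} gives $\|\rho\,\Pi_R\mathcal L\|_{Y\to Y}\lesssim\rho L^\kappa=o(1)$. The contraction principle provides a solution with $\|w\|_Y\leq r_0$.

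On $[0,1]$, the function $z$ solves \eqref{eqa} up to the error
$$
F=\frac\rho D(1-\Pi_R)P(z,z,z)=\frac\rho D(1-\Pi_R)\big[P(z,z,z)-P(a^{app},a^{app},a^{app})\big].
$$
Its frequencies lie in $R<|k|\leq3R$. By \eqref{crude},
\begin{equation}\label{defect}
\|F\|_{L^\infty_tL^2_x}\lesssim e^{-R/L}L^{2d^2}r_0\leq e^{-R/L}\rho^{N+1}.
\end{equation}

\medskip
\noindent\textbf{Step 2.} \emph{Removing the truncation.}
Fix an integer $s'>\max(s,d/2)$. Since $H^{s'}$ is an algebra, \eqref{NLS} has a unique maximal smooth solution, which continues as long as its $H^{s'}$ norm stays bounded. Let $a$ be the corresponding solution of \eqref{eqa}, and $y=a-z$, so that $y(0)=0$.

We use the norm $\|f\|_*=\|\la\nabla/R\ra^{s'}f\|_{L^2}$. The rescaled algebra property is $\|fg\|_*\lesssim R^{d/2}\|f\|_*\|g\|_*$. Since $z=\Pi_Rz$, the Leibniz rule and Bernstein's inequality give $\|zf\|_*\lesssim\|z\|_{L^\infty}\|f\|_*$. Consequently,
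$$
\|P(a,a,a)-P(z,z,z)\|_*\lesssim\big(\|z\|_{L^\infty}+R^{d/2}\|y\|_*\big)^2\|y\|_*.
$$
Moreover $\|w\|_{L^\infty_{t,x}}\lesssim R^{d/2}r_0\leq1$, so that by \eqref{bdan} and \eqref{param},
$$
\frac\rho D\int_0^1\big(\|z(t)\|_{L^\infty}+1\big)^2dt\lesssim\frac{\rho L^{d+2\kappa}}D=\rho L^{2\kappa}\,\frac RL=o\Big(\frac RL\Big).
$$
As long as $t\leq1$ and $R^{d/2}\|y\|_*\leq1$, Duhamel's formula, \eqref{defect} and Gronwall's lemma give
$$
\|y(t)\|_*\lesssim\rho^{N+1}e^{-R/L}e^{o(R/L)}\leq\rho^{N+1}e^{-L/2}.
$$
This is much smaller than $R^{-d/2}$. By continuity, the solution exists on $[0,1]$ and the bound holds there. In particular $\|y(t)\|_{H^s}\leq R^{s'}\|y(t)\|_*\leq\rho^{N+1}$. Finally, on $[0,1]$,
$$
\Big\|a-\sum_{n\leq N}\rho^na^n\Big\|_{H^s}\leq\sum_{N<n\leq M}\rho^n\|a^n\|_{H^s}+\|w\|_{H^s}+\|y\|_{H^s}\lesssim\rho^{N+1}L^{s+d/2+\kappa}.
$$
By \eqref{scaling}, this is \eqref{main2}. \qed

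\subsection{The probabilistic estimates, proof of Proposition \ref{pr:main}}

Write $b=\frac12+\delta$, where $\delta>0$ will be chosen last. Fix $\ell\sim L$ such that $a^n\in X_\ell$ for all $n\leq M$. For a possibly random $Z\geq0$ and a number $\Lambda$, we write $Z\lessapprox\Lambda$ if
$$
\|Z\|_p\lesssim_{p,\delta}L^{C\delta}\Lambda\qquad\text{for all }p<\infty,
$$
with an exponent $C$ which depends only on $d$ and $M$.

For $f,g\in X_\ell$, let $B(f,g)$ denote either of the two operators
$$
w\mapsto P(f,g,w),\qquad w\mapsto P(f,w,g),
$$
acting from $X_R$ to $X^{b-1}$. To work in finite dimension we use the projection $Q$ on the time frequencies $|\tau|\leq\tau_*$. All bounds will be uniform in $\tau_*$.

\subsubsection{Linearization around white noise}

\begin{lemma}\label{lem:noise}
If $W_1,W_2$ are independent standard Gaussian vectors in $QX_\ell$, then
$$
\|QB(W_1,W_2)Q\|\lessapprox D.
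$$
\end{lemma}

\begin{proof}
Number the output of $P$ by $0$ and its arguments by $1,2,3$. Let $q_0,\dots,q_3$ be the corresponding frequencies $(\tau,k)$, and $\sigma_0,\dots,\sigma_3$ their modulations. In the orthonormal Fourier bases, the operator has the form considered in Lemma \ref{lem:chaos}, up to complex conjugations which do not affect the law of its norm. The array is
$$
h=\mathbf 1_{q_0-q_1+q_2-q_3=0}\,\big(1-\mathbf 1_{k_1=k_2}-\mathbf 1_{k_2=k_3}\big)\,\la\sigma_0\ra^{b-1}\la\sigma_1\ra^{-b}\la\sigma_2\ra^{-b}\la\sigma_3\ra^{-b}.
$$
Call $j,j'$ the two positions occupied by the noises, and $e,e'$ the other two, in either order. The frequencies are restricted to $|k_j|,|k_{j'}|\leq\ell$ and $|k_e|,|k_{e'}|\leq2R$, and
$$
|h|^2\leq\la\sigma_j\ra^{-2b}\la\sigma_{j'}\ra^{-2b}\la\sigma_e\ra^{2b-2}\la\sigma_{e'}\ra^{2b-2}.
$$
Summing over $q_1,q_2,q_3$ in the definition of $h$ gives $\|h\|_{\ell^2}^2\lesssim R^{3d}$, so that $\|h\|_{\ell^2}^{2/p}\lesssim L^\delta$ for large $p$. By Lemma \ref{lem:chaos}, it suffices to prove that every flattening has norm $\lessapprox D$.

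We pass from counts to sums as follows. Let $\phi$ be a real function on a set $S$ with $\#S\lesssim L^{2d}$, and suppose that the preimage of every unit interval has at most $\Lambda$ points. At most $\#S$ of the intervals $[n,n+1)$, $n\in\Z$, contain a value of $\phi$. Therefore
\begin{equation}\label{sum}
\sum_S\la\phi\ra^{2b-2}\lesssim\Lambda\sum_{n=1}^{\#S}n^{2\delta-1}\lessapprox\Lambda.
\end{equation}

\medskip
\noindent\textbf{Case 1.} \emph{The index $q_e$ stands alone on one side.}
Any three frequencies determine the fourth, so the rows (or columns) indexed by $q_e$ have disjoint supports. The squared norm is thus the maximum over $q_e$ of $\sum|h|^2$.

Fix $q_e$ and the integer parts of $\sigma_j$ and $\sigma_{j'}$. The remaining variables are determined by $\xi=k_{e+1}-k_e$ and $\eta=k_{e-1}-k_e$, where positions are read modulo $4$. Each of $\xi,\eta$ lies in a fixed ball of radius $2\ell$, and
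$$
\sigma_0-\sigma_1+\sigma_2-\sigma_3=\pm2T\,H\xi\cdot\eta.
$$
Hence $\sigma_{e'}$ equals $\pm2TH\xi\cdot\eta$ plus a constant, up to $O(1)$. By \eqref{NT3} and \eqref{sum}, $\sum_{\xi,\eta}\la\sigma_{e'}\ra^{2b-2}\lessapprox D^2$. The sum over the two integer parts converges because $2b>1$.

\medskip
\noindent\textbf{Case 2.} \emph{The two sides are $(q_e,q_j)$ and $(q_{e'},q_{j'})$.}
Let $\iota=(-1)^{e-j}=(-1)^{e'-j'}$. The constraint in $h$ reads $q_e+\iota q_j=\pm(q_{e'}+\iota q_{j'})$, with a fixed sign. So the matrix is block diagonal, with one block for each value $(\tau,\zeta)$ of $q_e+\iota q_j$, and $|\zeta|\leq3R$. It is enough to bound the Hilbert--Schmidt norm of a block. Its square is at most $\Sigma\Sigma'$, where
$$
\Sigma=\sum_{q_e+\iota q_j=(\tau,\zeta)}\la\sigma_j\ra^{-2b}\la\sigma_e\ra^{2b-2},
$$
and $\Sigma'$ is the analogous sum for $e',j'$. Within the block,
$$
\sigma_e+\iota\sigma_j=\text{constant}-\begin{cases}2T\,H\zeta\cdot k_j&\text{if }\iota=-1,\\[2pt]\frac T2\,|2k_j-\zeta|_H^2&\text{if }\iota=1.\end{cases}
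$$
Fix the integer part of $\sigma_j$, and sum over $k_j$ by \eqref{sum} together with \eqref{NT1} or \eqref{NT2}. Then sum over the integer part. This gives $\Sigma\lessapprox D$, and likewise $\Sigma'\lessapprox D$, unless $\iota=-1$ and $\zeta=0$.

In that last case $k_2=k_1$ or $k_2=k_3$, so the Wick factor in $h$ vanishes unless $k_0=k_1=k_2=k_3$. The squared Hilbert--Schmidt norm of the block is then $O(\ell^d)$, which is $O(D^2)$ by \eqref{param}.
\end{proof}

\subsubsection{Linearization around the iterates}
The law of $G$ is invariant under $G\mapsto e^{i\theta}G$, which multiplies every $a^n$ by $e^{i\theta}$. It is also invariant under $G_k\mapsto e^{ik\cdot x_0}G_k$, which translates every $a^n$ by $x_0$. Therefore
\begin{equation}\label{sym}
\E a^n=0,\qquad\E\big[a^i_k(t)\,a^j_{k'}(t)\big]=0,\qquad\E\big[a^i_k(t)\,\overline{a^j_{k'}(t)}\big]=0\ \text{ if }k\neq k'.
\end{equation}
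We regard $da^n$ as an operator from $\ell^2$ to $X^b$. If $\varphi$ is a bounded linear functional on $X_\ell$, then \eqref{MP} gives
\begin{equation}\label{scalar}
\|\varphi(a^n)\|_p\lesssim_p\|\varphi\|\,\|da^n\|_p.
\end{equation}

\begin{lemma}\label{lem:step}
Let $i,j\leq M$. If $\|da^i\|\lessapprox1$ and $\|da^j\|\lessapprox1$, then $\|\mathcal L^{i,j}\|_{X_R\to X^b}\lessapprox1$.
\end{lemma}

\begin{proof}
By \eqref{linear}, we must show that $\|B(a^i,a^j)\|\lessapprox D$. Lemma \ref{lem:compare}, applied to $Qa^i$ and $Qa^j$, and Lemma \ref{lem:noise} give
$$
\big\|QB(Qa^i,Qa^j)Q-\E\,QB(Qa^i,Qa^j)Q\big\|\lessapprox D.
$$
By \eqref{crude}, $P$ is continuous from $(X_R)^3$ to $X^{b-1}$, so these operators converge strongly as $\tau_*\to\infty$. Fatou's lemma yields $\|B(a^i,a^j)-\E B(a^i,a^j)\|\lessapprox D$.

It remains to bound the expectation. For deterministic $w$, \eqref{P} and \eqref{sym} give
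$$
\E P(a^i,w,a^j)=0,\qquad\E P(a^i,a^j,w)_k(t)=-\E\big[a^i_k(t)\,\overline{a^j_k(t)}\big]\,w_k(t).
$$
The functional $f\mapsto f_k(t)$ has norm $O(1)$ on $X^b$. By \eqref{scalar}, the factor in front of $w_k(t)$ is $\lessapprox1$, uniformly in $t$ and $k$. Since $X^b\subset L^2_{t,x}\subset X^{b-1}$, we conclude that $\|\E B(a^i,a^j)\|\lessapprox1\leq D$.
\end{proof}

\subsubsection{The induction}

\begin{proof}[Proof of Proposition \ref{pr:main}]
Since $A$ is bounded, \eqref{linear} gives $\|da^0\|\lesssim1$. Differentiating the definition of $a^n$, and using the symmetry of $P$, we get
$$
da^n=\sum_{i+j+l=n-1}\mathcal L^{i,j}\,da^l.
$$
The range of $da^l$ lies in $X_\ell\subset X_R$. By Lemma \ref{lem:step}, H\"older's inequality and induction on $n$,
$$
\|da^n\|\lessapprox1\quad\text{and}\quad\|\mathcal L^{i,j}\|_{X_R\to X^b}\lessapprox1\qquad\text{for all }n,i,j\leq M.
$$

Being a polynomial, $a^n$ takes its values in a finite dimensional subspace of $X^b$. As $G'$ has $O(L^d)$ coordinates, \eqref{MP} gives $\|a^n\|_{X^b}\lessapprox L^{d/2}$.

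The functional $f\mapsto f(t,x)$ has norm $O(L^{d/2})$ on $X_\ell$, so \eqref{scalar} gives $|a^n(t,x)|\lessapprox L^{d/2}$, uniformly in $(t,x)$. For $p\geq d/\delta$, Bernstein's inequality gives $\|a^n\|_{L^2_tL^\infty_x}\lesssim L^\delta\|a^n\|_{L^p_{t,x}}$. By Fubini's theorem, $\|a^n\|_{L^2_tL^\infty_x}\lessapprox L^{d/2}$.

Now choose $\delta$ so small that all the losses $L^{C\delta}$ are at most $L^{\kappa/2}$. Markov's inequality with $p>2\mu/\kappa$ completes the proof.
\end{proof}

\section{Lattice point counting for generic dispersion relations}\label{sec:NT}

In this section $L\geq1$ and $1\leq T\leq L^{d-2}$ are arbitrary. As before, $D=L^{d-1}/\sqrt T$ and $R=L^2\sqrt T$. The letters $\xi,\eta,\zeta$ denote points of $\Z^d$.

\begin{theorem}\label{th:NT}
For almost every symmetric $H$, and all $\kappa>0$ and $K\geq1$, the following holds. If $\mathcal B,\mathcal B'$ are balls of radius $KL$, with any centers, and $I$ is an interval of length $K/T$, then
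\begin{align}
\#\{\xi\in\mathcal B:\ H\zeta\cdot\xi\in I\}&\lesssim L^\kappa D\qquad\text{for }0<|\zeta|\leq KR,\label{NT1}\\
\#\{\xi\in\mathcal B:\ |\xi|_H^2\in I\}&\lesssim L^\kappa D,\label{NT2}\\
\#\{(\xi,\eta)\in\mathcal B\times\mathcal B':\ H\xi\cdot\eta\in I\}&\lesssim L^\kappa D^2.\label{NT3}
\end{align}
The constants depend only on $d,H,\kappa,K$.
\end{theorem}

\begin{remark}
Some restriction on $\zeta$ is necessary in \eqref{NT1}. For suitable large $\zeta$, the vector $H\zeta$ is arbitrarily close to a coordinate axis, and the count can be of order $L^{d-1}$. This is the reason for the truncation in Section \ref{sec:proof}.
\end{remark}

All three bounds will be deduced from estimates on the slabs
$$
S(\zeta)=\{\xi:\ |\xi|\leq L,\ |H\zeta\cdot\xi|\leq1/T\}.
$$

\subsection{Lattice points in slabs}

\begin{proposition}\label{pr:slab}
For almost every symmetric $H$ and every $\kappa>0$, if $L$ and $T$ are powers of $2$, then
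$$
\max_{0<|\zeta|\leq R}\#S(\zeta)\lesssim L^\kappa D,\qquad\sum_{|\zeta|\leq L}\#S(\zeta)\lesssim L^\kappa D^2.
$$
\end{proposition}

We use two facts about a lattice $\Gamma$ of full rank in a Euclidean space of dimension $r$, see \cite[Chapter 3]{TV}.
\begin{itemize}
\item (Blichfeldt) If $\mathcal K$ is a symmetric convex body and $\mathcal K\cap\Gamma$ spans the space, then $\#(\mathcal K\cap\Gamma)\lesssim_r\operatorname{vol}\mathcal K/\det\Gamma$.
\item (Minkowski) There are linearly independent $\gamma_1,\dots,\gamma_r\in\Gamma$ with $\prod|\gamma_i|\lesssim_r\det\Gamma$.
\end{itemize}
Let $\mathcal V_r$ be the set of subspaces of $\R^d$ of dimension $r$ which are spanned by integer vectors, and write $\det V=\det(V\cap\Z^d)$. The second fact implies
\begin{equation}\label{heights}
\sum_{V\in\mathcal V_r}(\det V)^{-p}\lesssim\Big(\sum_{\xi\neq0}|\xi|^{-p}\Big)^r<\infty\qquad\text{for }p>d.
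\end{equation}

Let $\mathcal H$ be a ball centered at $0$ in the space of symmetric matrices, for the Hilbert--Schmidt norm. Set $Z_r(\zeta)=\#S(\zeta)$ if the span of $S(\zeta)$ has dimension $r$, and $Z_r(\zeta)=0$ otherwise. Finally let
$$
U=L^{d-1}/T=D/\sqrt T,
$$
and note that $U\geq L$. The next lemma is a moment version of \cite[Lemma 6.3]{CG}.

\begin{lemma}\label{lem:moment}
For $\zeta\neq0$, $0\leq r\leq d$ and $\kappa>0$,
$$
\int_{\mathcal H}Z_r(\zeta)^d\,dH\lesssim L^\kappa\Big(\frac U{|\zeta|}\Big)^r.
$$
\end{lemma}

\begin{proof}
The case $r=0$ is trivial. Let $r\geq1$ and $p=d+\kappa/d$, and let $\pi_V$ be the orthogonal projection on $V$. If $S(\zeta)$ spans $V\in\mathcal V_r$, Blichfeldt's bound in $V$ gives
$$
\#S(\zeta)\lesssim\frac{L^r}{\det V}\,\min\Big(1,\frac1{LT|\pi_VH\zeta|}\Big).
$$
For $H$ uniform in $\mathcal H$, the first column of $H$ has a bounded density with compact support. Since $\mathcal H$ is invariant under orthogonal conjugation, it follows that $\pi_VH\zeta/|\zeta|$ has a density on $V$ which is bounded uniformly in $\zeta$ and $V$. As $Z_r$ is an integer, $Z_r^d\leq Z_r^p$. Summing over $V$, and using \eqref{heights} and $p>r$, we obtain
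\begin{align*}
\int_{\mathcal H}Z_r(\zeta)^d\,dH&\lesssim\sum_{V\in\mathcal V_r}\frac{L^{rp}}{(\det V)^p}\int_{\R^r}\min\Big(1,\frac1{LT|\zeta||y|}\Big)^pdy\\
&\lesssim\frac{L^{rp}}{(LT|\zeta|)^r}\leq L^\kappa\Big(\frac U{|\zeta|}\Big)^r.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:slab}]
We first prove both bounds on average over $\mathcal H$.

\medskip
\noindent\textbf{Step 1.} \emph{The sum.}
If $0<|\zeta|\leq L$, then $U/|\zeta|\geq1$. Lemma \ref{lem:moment} and H\"older's inequality give $\int_{\mathcal H}\#S(\zeta)\,dH\lesssim L^\kappa U/|\zeta|$. The sum over these $\zeta$ is $O(L^\kappa UL^{d-1})=O(L^\kappa D^2)$. The remaining term is $\#S(0)\lesssim L^d\leq D^2$.

\medskip
\noindent\textbf{Step 2.} \emph{The maximum.}
A subspace of dimension $r$ contains $O(L^r)$ integer points of size at most $L$. If $r\leq d/2$, we thus have $Z_r(\zeta)\lesssim L^{d/2}\leq D$. If $r>d/2$, Lemma \ref{lem:moment} gives
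$$
\int_{\mathcal H}\max_{0<|\zeta|\leq R}Z_r(\zeta)^d\,dH\lesssim L^\kappa\sum_{0<|\zeta|\leq R}\Big(\frac U{|\zeta|}\Big)^r\lesssim L^{2\kappa}\,U^rR^{d-r}.
$$
We claim that $U^rR^{d-r}\leq D^d$. Indeed $U=D/\sqrt T$ and $R=DTL^{3-d}$. If $d\geq4$, then $\sqrt T\leq L^{d-3}$, so $R\leq D\sqrt T$, and the claim follows from $r>d-r$. If $d=3$, then $U^2R=D^3$ and $U^3\leq D^3$. By H\"older's inequality, the integral of $\max\#S(\zeta)$ is $O(L^\kappa D)$.

\medskip
\noindent\textbf{Step 3.} \emph{Almost every matrix.}
Let
$$
\Phi_{L,T}(H)=D^{-1}\max_{0<|\zeta|\leq R}\#S(\zeta)+D^{-2}\sum_{|\zeta|\leq L}\#S(\zeta).
$$
We have shown that $\int_{\mathcal H}\Phi_{L,T}\lesssim L^\kappa$. The sum of $L^{-2\kappa}\Phi_{L,T}$ over all admissible powers of $2$ is therefore integrable on $\mathcal H$, and so is finite almost everywhere. To conclude, let $\kappa$ tend to $0$ and the radius of $\mathcal H$ tend to infinity along sequences.
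\end{proof}

\subsection{Proof of the bounds \eqref{NT1} and \eqref{NT3}}

Replace $L$ by a power of $2$ in $[2KL,4KL]$, and $T$ by a power of $2$ in $(T/2,T]$. This changes $D$ by a bounded factor, and ensures that $|\zeta|\leq R$. After cutting the balls and the interval into boundedly many pieces, we may assume that $\mathcal B,\mathcal B'$ are sets of diameter at most $L/(2d)$ and that $|I|\leq1/(2T)$.

The difference of two points counted in \eqref{NT1} belongs to $S(\zeta)$. Hence \eqref{NT1} follows from Proposition \ref{pr:slab}.

For \eqref{NT3}, take one of the pairs counted as the origin. We must then count pairs with
$$
|\xi|,|\eta|\leq\frac L{2d},\qquad|H\xi\cdot\eta+x\cdot\xi+y\cdot\eta|\leq\frac1{2T},
$$
for some fixed $x,y\in\R^d$. A positivity argument removes the linear terms. The function $\psi(t)=\max(1-|t|,0)$ has a nonnegative Fourier transform. Let $\phi(\xi)=\prod_{j=1}^d\psi(d\xi_j/L)$, which is supported in $|\xi|\leq L$. By Poisson summation, $\Theta(\theta)=\sum_\xi\phi(\xi)e^{i\theta\cdot\xi}$ is nonnegative. Summing first in $\xi$ and then in $\eta$, we find for all real $t$
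\begin{align*}
\Big|\sum_{\xi,\eta}\phi(\xi)\phi(\eta)e^{it(H\xi\cdot\eta+x\cdot\xi+y\cdot\eta)}\Big|
&\leq\sum_\eta\phi(\eta)\,\Theta(tH\eta+tx)=\sum_\xi\phi(\xi)e^{itx\cdot\xi}\,\Theta(tH\xi)\\
&\leq\sum_\xi\phi(\xi)\,\Theta(tH\xi)=\sum_{\xi,\eta}\phi(\xi)\phi(\eta)e^{itH\xi\cdot\eta}.
\end{align*}
Integrating against the Fourier transform of $\psi(T\,\cdot)$ gives
$$
\sum_{\xi,\eta}\phi(\xi)\phi(\eta)\,\psi\big(T(H\xi\cdot\eta+x\cdot\xi+y\cdot\eta)\big)\leq\sum_{\xi,\eta}\phi(\xi)\phi(\eta)\,\psi(TH\xi\cdot\eta)\leq\sum_{|\eta|\leq L}\#S(\eta).
$$
Every pair to be counted contributes at least $2^{-2d-1}$ to the left side. So \eqref{NT3} follows from Proposition \ref{pr:slab}.

\subsection{Proof of the bound \eqref{NT2}}

If $\xi$ and $\xi'$ are both counted in \eqref{NT2}, then
$$
|H(\xi+\xi')\cdot(\xi-\xi')|=\big||\xi|_H^2-|\xi'|_H^2\big|\leq K/T.
$$
The map $(\xi,\xi')\mapsto(\xi+\xi',\xi-\xi')$ is injective, with values in a product of two balls of radius $2KL$. By \eqref{NT3}, with $2K$ in place of $K$, the square of the count is $O(L^\kappa D^2)$. This completes the proof of Theorem \ref{th:NT}. \qed

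\begin{thebibliography}{99}

\bibitem{AHS} Y. Alama Bronsard, F. Hern\'andez and G. Staffilani, \emph{On the wave kinetic dynamics of the Benjamin--Ono equation}, arXiv:2612.33464.

\bibitem{BDH} A. Black, R. Drogin and F. Hern\'andez, \emph{Tail bounds for the Dyson series of random Schr\"odinger equations}, arXiv:2502.02566.

\bibitem{BGHS} T. Buckmaster, P. Germain, Z. Hani and J. Shatah, \emph{Onset of the wave turbulence description of the longtime behavior of the nonlinear Schr\"odinger equation}, Invent. Math. \textbf{225} (2021), 787--855.

\bibitem{CG0} C. Collot and P. Germain, \emph{On the derivation of the homogeneous kinetic wave equation}, arXiv:1912.10368.

\bibitem{CG} C. Collot and P. Germain, \emph{Derivation of the homogeneous kinetic wave equation: longer time scales}, arXiv:2007.03508.

\bibitem{DH1} Y. Deng and Z. Hani, \emph{On the derivation of the wave kinetic equation for NLS}, Forum Math. Pi \textbf{9} (2021), e6.

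\bibitem{DH2} Y. Deng and Z. Hani, \emph{Full derivation of the wave kinetic equation}, Invent. Math. \textbf{233} (2023), 543--724.

\bibitem{DH3} Y. Deng and Z. Hani, \emph{Derivation of the wave kinetic equation: full range of scaling laws}, arXiv:2301.07063.

\bibitem{DNY} Y. Deng, A. R. Nahmod and H. Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. \textbf{228} (2022), 539--686.

\bibitem{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. \textbf{71} (1993), 889--925.

\bibitem{K} C. Kaneshiro, \emph{A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue}, arXiv:2512.02250.

\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr and P. Tsatsoulis, \emph{A diagram-free approach to the stochastic estimates in regularity structures}, arXiv:2112.10739.

\bibitem{LP} F. Lust-Piquard, \emph{In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 289--292.

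\bibitem{P1} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Probability and Analysis (Varenna, 1985), Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{P2} G. Pisier, \emph{Introduction to Operator Space Theory}, Cambridge University Press, 2003.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
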